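\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[Gradient inequalities for the parabolic Signorini problem]
{A gradient inequality approach to the parabolic Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

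\begin{abstract}
We give short proofs of two theorems of W.~Shi, by which a solution of the parabolic Signorini problem converges with a rate to a homogeneous solution at free boundary points of vanishing order near $3/2$ or near an even integer. The epiperimetric inequalities of the original proof are replaced by two elementary inequalities at a fixed time. The argument needs no compactness, no classification of homogeneous solutions and no spectral theory on slit domains. At order $3/2$ it yields the optimal range of exponents up to the endpoint, and at even orders it yields a rate for the $L^2$ distance to the blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note is about the behavior near a free boundary point of a continuous solution $u$ of the parabolic Signorini problem
\begin{equation}\label{eq:signorini}
\begin{split}
\p_tu-\Delta u=f&\quad\text{in }S_2^+,\\
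u\ge0,\quad \p_nu\le0,\quad u\,\p_nu=0&\quad\text{on }S_2'.
\end{split}
\end{equation}
We take $n\ge2$ and $f\in L^\infty(S_2^+)$, and write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $S_R^+=\R^n_+\times[-R,0]$ and $S_R'=\{x_n=0\}\times[-R,0]$. The free boundary $\Gamma_u$ is the boundary of $\{u=0\}\cap S_2'$ relative to $S_2'$. For $t<0$ let $G(x,t)=(-4\pi t)^{-n/2}e^{|x|^2/(4t)}$. Our standing assumptions are those of Shi \cite{Shi}:
\begin{itemize}
\item[(A)] $\int_{S_2^+}u^2G\,dx\,dt=1$.
\item[(B)] For a constant $C_B$ determined by $n$ and $\|f\|_{L^\infty}$,
\[
\int_{S_1^+}t^2\big(|D^2u|^2+|\p_tu|^2\big)G\,dx\,dt
+\sup_{-1\le t<0}\int_{\R^n_+}\big(|\nabla u|^2+u^2\big)G\,dx\le C_B .
\]
\item[(C)] For some $\alpha\in(0,1)$, $\nabla u$ is locally of class $C^{\alpha,\alpha/2}$ in $\overline{\R^n_+}\times[-1,0]$.
\end{itemize}
Of these, only (B) enters our estimates.

\subsection{Main results}
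The vanishing order of $u$ at the origin is measured by
\[
H_u(r):=\frac1{r^2}\int_{S^+_{r^2}}u^2G\,dx\,dt .
\]
We prove the two main theorems of \cite{Shi}, each in a stronger form. The first one treats vanishing orders near $3/2$.

\begin{thm}\label{thm:32}
Fix any $\gamma_0\in(0,\frac12)$. Let $u$ solve \eqref{eq:signorini} and satisfy (A)--(C), and let $(0,0)\in\Gamma_u$. Suppose that there are $c_u,C_u,r_u>0$ with
\begin{equation}\label{eq:order32}
c_ur^{3+\gamma_0}\le H_u(r)\le C_ur^{3-\gamma_0},\qquad 0<r<r_u .
\end{equation}
Then exactly one function $u_0(x)=c_0\Ree(x'\cdot e_0+i|x_n|)^{3/2}$, with $c_0>0$ and $e_0$ a unit vector of $\R^{n-1}$, satisfies
\begin{equation}\label{eq:rate32}
\int_{\R^n_+}|u(x,t)-u_0(x)|^2G(x,t)\,dx\le C(\sqrt{-t})^{3+2\gamma_0},\qquad -1\le t<0 .
\end{equation}
The constant $C$ depends only on $n$, $\|f\|_{L^\infty}$ and $\gamma_0$.
\end{thm}

In \cite[Theorem 1.1]{Shi} this is proved for some $\gamma_0>0$, found by compactness. No $\gamma_0>\frac12$ is possible, as a multiple of $\Ree(x_1+ix_n)^{3/2}+x_n^2$ shows.

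To state the second theorem, let $\cE_k$ be the space of polynomials $\bar p$ that are even in $y_n$ and satisfy $L\bar p=k\bar p$, where $L:=-\frac12\Delta+y\cdot\nabla$. Set
\[
\cE_{2m}^+:=\{\bar p\in\cE_{2m}:\bar p(y',0)\ge0\},\qquad
\cP_{2m}^+:=\Big\{(\sqrt{-t})^{2m}\,\bar p\Big(\frac{x}{2\sqrt{-t}}\Big):\bar p\in\cE_{2m}^+\Big\}.
\]

\begin{thm}\label{thm:2m}
For each integer $m\ge1$ there are $\gamma_m\in(0,1)$ and $C>0$, depending only on $m$ and $n$, with the following property. Let $u$ solve \eqref{eq:signorini} with $f=0$ and satisfy (A)--(C), let $(0,0)\in\Gamma_u$, and put $N^2:=\int_{\R^n_+}u(x,-1)^2G(x,-1)\,dx\le C_B$. Suppose that there are $C_u,r_u>0$ and $\delta_0\in(0,1)$ with
\begin{gather}
H_u(r)\le C_ur^{4m-\gamma_m},\qquad 0<r<r_u,\label{eq:order2m}\\
\inf_{p\in\cP_{2m}^+}\int_{\R^n_+}|u(x,-1)-p(x,-1)|^2G(x,-1)\,dx\le\delta_0N^2 .\label{eq:close}
\end{gather}
Then exactly one $p_0\in\cP_{2m}^+$ satisfies
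\begin{equation}\label{eq:rate2m}
\int_{\R^n_+}|u-p_0|^2G\,dx\le\frac{CN^2(\sqrt{-t})^{4m}}{\ell(t)^2},\qquad
\int_{\R^n_+}|u^2-p_0^2|\,G\,dx\le\frac{CN^2(\sqrt{-t})^{4m}}{\ell(t)}
\end{equation}
for $-1\le t<0$, where $\ell(t):=\ln(2+|\ln(-t)|)$. Moreover $p_0\ne0$.
\end{thm}

\begin{rmk}
In \cite[Theorem 1.2]{Shi} the distance in \eqref{eq:close} is taken in the larger $W^{1,2}$ norm, $\delta_0$ has to be small, and no rate is given for the first integral in \eqref{eq:rate2m}. The bound for the second integral is printed there as $C(\sqrt{-t})^{2m}/|\ln\ln(-t)|$, where the denominator has to be read as $|\ln|\ln(-t)||$. This bound follows from \eqref{eq:rate2m} on $[-\frac12,0)$, where $|\ln|\ln(-t)||\le\ell(t)$, and with a larger constant on any $[t_0,0)$ with $t_0>-1$. Near $t=-1$ a modified denominator such as $\ell$ is necessary. Indeed, the printed bound tends to $0$ as $t\to-1$, which is false for multiples of $\Ree\big((x_1+ix_n)^{2m}+\epsilon(x_1+ix_n)^{2m+2}\big)$.
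\end{rmk}

\subsection{Main ideas of the proof}
In self-similar coordinates, and for $f=0$, the equation becomes $\p_s\tu=-A\tu$ with $A=L-\kappa$, and the Weiss energy $W$ decreases at the rate $2\|A\tu\|^2$. We compare $W(v)$ with $\|Av\|^2$ for a \emph{single} function $v$ that satisfies the Signorini conditions.

For $\kappa=3/2$ we prove
\[
|W(v)|\le2\|Av\|^2 .
\]
The only Hermite modes of negative energy are $1,y_1,\dots,y_{n-1}$. We remove them from $v$ by subtracting a $3/2$-homogeneous solution and a multiple of $y_n$. Since $y_n$ vanishes on the boundary, it is an admissible variation with either sign, and the inequality follows by expanding a square. Gronwall's lemma then gives Theorem \ref{thm:32}.

For $\kappa=2m$ we do not prove a differential inequality for the decay of the energy at all. Once $W\ge0$ is known, the distance from $\tu(s)$ to \emph{each} point of $\cE_{2m}^+$ is nonincreasing. Hence after time $s$ the solution stays within $2d(s)$ of $\tu(s)$, where $d(s)=\dist(\tu(s),\cE^+_{2m})$. An elementary estimate for polynomials bounds $e^{-C/d}$ by $W+C\|A\tu\|^2$, and this quantity is integrable in time. Thus $d(s)\le C/\ln s$, which gives the existence of the limit and the rate together.

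\subsection{Known results}
Danielli, Garofalo, Petrosyan and To \cite{DGPT} developed the free boundary theory for \eqref{eq:signorini} from a frequency formula of Almgren--Poon type. Epiperimetric inequalities for obstacle problems go back to Weiss \cite{W}. For the elliptic Signorini problem they were proved by contradiction in \cite{FS,GPS} and directly by Colombo, Spolaor and Velichkov \cite{CSV1}. Shi \cite{Shi} obtained the theorems above from discrete decay estimates for the Weiss energy. These rest on compactness, on the classification of stationary solutions, and on the second eigenspace of $L$ in a slit domain. Later work treats almost minimizers \cite{JP} and, in the spirit of \cite{Shi}, odd frequencies \cite{CCT}.

Several of our ingredients come from these and other works.
\begin{itemize}
\item The self-similar setting, and the exclusion of negative energy by exponential growth, follow \cite{Shi}.
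\item Propositions \ref{prop:32} and \ref{prop:2m} are relatives of the constrained \L ojasiewicz inequalities of \cite{CSV2}, which were proved on a ball and, for even frequencies, on the sphere.
\item The decomposition in Proposition \ref{prop:32} is a Gaussian version of the one used in \cite{CSV1} to build a competitor, with $y_n$ in place of $|x_n|^{3/2}$.
\item The correction by an eigenfunction with positive trace in Proposition \ref{prop:2m} is from \cite{CSV1,Shi}, and the use of parity to control a polynomial at infinity is from \cite{Shi}.
\item The monotonicity of the distance to each $2m$-homogeneous solution is Monneau's formula \cite{M,GP,DGPT}. The way we turn it into a rate is familiar in convex optimization as Fej\'er monotonicity \cite{BB}.
\end{itemize}
What we add is the dimension-free inequality at order $3/2$, and the observation that at order $2m$ Monneau's formula and the integrability of the energy already give the rate. No result of the papers above is used in the proofs. We take for granted only basic facts about Gaussian Sobolev spaces and Hermite polynomials, which are stated below.

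\medskip
Section \ref{sec:weiss} sets up the coordinates and the energy. Section \ref{sec:gradient} contains the two inequalities at a fixed time, and Section \ref{sec:consequences} derives the theorems from them.

\section{Self-similar coordinates and Weiss energy}\label{sec:weiss}
Let $d\mu=\pi^{-n/2}e^{-|y|^2}dy$ on $\R^n_+$ and $d\mu'=\pi^{-n/2}e^{-|y'|^2}dy'$ on $\{y_n=0\}$. The symbols $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $\dist$ refer to $L^2_\mu$. We recall the standard inequality
\begin{equation}\label{eq:trace}
\big\||y|\zeta\big\|+\|\zeta\|_{L^2_{\mu'}}\le C_n\|\zeta\|_{W^{1,2}_\mu},
\end{equation}
obtained by integrating the divergences of $y\zeta^2e^{-|y|^2}$ and $e_n\zeta^2e^{-|y|^2}$. In particular $L$ is bounded from $W^{2,2}_\mu$ to $L^2_\mu$. For a fixed $\kappa>0$ we put
\[
A:=L-\kappa,\qquad W(v,\zeta):=\int_{\R^n_+}\Big(\frac12\nabla v\cdot\nabla\zeta-\kappa v\zeta\Big)d\mu,\qquad W(v):=W(v,v).
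\]
The quadratic form $W$ is the \emph{Weiss energy}. Clearly $W(v)\ge-\kappa\|v\|^2$.

The space $\cE_k$ is spanned by the Hermite polynomials $\mathsf H_\beta(y')\mathsf H_j(y_n)$ with $\beta\in\N^{n-1}$, $j$ even and $|\beta|+j=k$. Let $\Pi_k$ be the orthogonal projection onto $\cE_k$. Expanding even reflections in Hermite polynomials gives $L^2_\mu=\bigoplus_{k\ge0}\cE_k$ and, for $v,\zeta\in W^{1,2}_\mu$,
\begin{equation}\label{eq:hermite}
W(v,\zeta)=\sum_{k\ge0}(k-\kappa)\la\Pi_kv,\Pi_k\zeta\ra,\qquad
\|v\|^2_{W^{1,2}_\mu}=\sum_{k\ge0}(1+2k)\|\Pi_kv\|^2 .
\end{equation}

We will work in the class
\[
\cS:=\{v\in W^{2,2}_\mu:\ v\ge0,\ \p_nv\le0,\ v\,\p_nv=0\text{ on }\{y_n=0\}\}.
\]
For $v\in\cS$ and $\zeta\in W^{1,2}_\mu$, Green's formula $W(v,\zeta)=\la Av,\zeta\ra-\frac12\int\zeta\,\p_nv\,d\mu'$ shows that
\begin{equation}\label{eq:vi}
\begin{split}
W(v,\zeta)&\ge\la Av,\zeta\ra\quad\text{if }\zeta\ge0\text{ on }\{y_n=0\},\\
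W(v,\zeta)&=\la Av,\zeta\ra\quad\text{if }\zeta=0\text{ on }\{y_n=0\},\text{ or if }\zeta=v .
\end{split}
\end{equation}
Let $v_1,v_2\in\cS$ and $w=v_2-v_1$. By \eqref{eq:vi} we have $W(v_1,w)\ge\la Av_1,w\ra$ and $W(v_2,w)\le\la Av_2,w\ra$. Since $W(v_2)-W(v_1)=2W(v_1,w)+W(w)=2W(v_2,w)-W(w)$, it follows that
\begin{equation}\label{eq:twopoint}
2\la Av_1,w\ra+W(w)\le W(v_2)-W(v_1)\le2\la Av_2,w\ra-W(w).
\end{equation}

Now let $u$ solve \eqref{eq:signorini} and satisfy (A)--(C). We use the coordinates $y=x/(2\sqrt{-t})$ and $s=-\ln\sqrt{-t}\in[0,\infty)$, and set
\[
\tu(y,s):=e^{\kappa s}u(2e^{-s}y,-e^{-2s}),\qquad g(y,s):=2e^{(\kappa-2)s}f(2e^{-s}y,-e^{-2s}).
\]
Then $G\,dx=d\mu$, and we have
\begin{equation}\label{eq:flow}
\p_s\tu+A\tu=g,\qquad \int_{\R^n_+}u(x,t)^2G(x,t)\,dx=(\sqrt{-t})^{2\kappa}\|\tu(s)\|^2 .
\end{equation}
By (B), $\tu\in L^2(0,T;W^{2,2}_\mu)$ for every $T<\infty$. Hence $\tu(s)\in\cS$ for a.e.\ $s$, and both $A\tu$ and $\p_s\tu$ belong to $L^2(0,T;L^2_\mu)$. In particular $s\mapsto\tu(s)\in L^2_\mu$ is absolutely continuous on $[0,T]$.

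The next lemma is Weiss' monotonicity formula, in the form of the chain rule for subdifferentials (compare \cite[Lemme 3.3]{B}).

\begin{lemma}\label{lem:weiss}
The function $s\mapsto W(\tu(s))$ agrees a.e.\ with a locally absolutely continuous function $E$ on $[0,\infty)$, and $E'=2\la A\tu,\p_s\tu\ra$ a.e.
\end{lemma}

\begin{proof}
For $\epsilon>0$ let $D_\epsilon(s)=(\tu(s+\epsilon)-\tu(s))/\epsilon$. By \eqref{eq:twopoint}, for a.e.\ $s$,
\[
2\la A\tu(s),D_\epsilon\ra-\kappa\epsilon\|D_\epsilon\|^2
\le\frac{W(\tu(s+\epsilon))-W(\tu(s))}{\epsilon}
\le2\la A\tu(s+\epsilon),D_\epsilon\ra+\kappa\epsilon\|D_\epsilon\|^2 .
\]
As $\epsilon\to0$ we have $D_\epsilon\to\p_s\tu$ and $A\tu(\cdot+\epsilon)\to A\tu$ in $L^2(0,T;L^2_\mu)$. So both outer expressions converge in $L^1(0,T)$ to $2\la A\tu,\p_s\tu\ra$, which is therefore the distributional derivative of $W(\tu)$.
\end{proof}

The upper bounds on $H_u$ are used only through the following lemma.

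\begin{lemma}\label{lem:sign}
Let $\gamma\in(0,1]$ and $M\ge0$. If $E'\le\gamma E+Me^{-s}$ a.e.\ and $H_u(r)=o(r^{2\kappa-\gamma})$ as $r\to0$, then $E(s)\ge-Me^{-s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
The function $\widetilde E=E+Me^{-s}$ satisfies $\widetilde E'\le\gamma\widetilde E$. If it is negative at some time, then there is $c>0$ such that $\kappa\|\tu(s)\|^2\ge-E(s)\ge-\widetilde E(s)\ge ce^{\gamma s}$ at all later times. By \eqref{eq:flow} this gives $H_u(r)\ge c'r^{2\kappa-\gamma}$ for small $r$, with $c'>0$, contrary to the hypothesis.
\end{proof}

\section{Gradient inequalities}\label{sec:gradient}
Time plays no role in this section.

\subsection{The case $\kappa=3/2$}
For a unit vector $e\in\R^{n-1}$ let $h_e(y)=\Ree(y'\cdot e+iy_n)^{3/2}$, and let
\[
\cE_{3/2}:=\{ch_e:\ c\ge0,\ |e|=1\},
\]
which is a closed subset of $L^2_\mu$. The function $h_e$ lies in $W^{2,2}_\mu$, and it is harmonic and $3/2$-homogeneous. On $\{y_n=0\}$ it satisfies $h_e=(y'\cdot e)_+^{3/2}$ and $\p_nh_e=-\frac32(y'\cdot e)_-^{1/2}$. Hence every $h\in\cE_{3/2}$ belongs to $\cS$ and has $Ah=0$, and $W(h)=0$ by \eqref{eq:vi}.

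\begin{prop}\label{prop:32}
Let $\kappa=3/2$. Every $v\in\cS$ satisfies
\[
|W(v)|\le2\|Av\|^2\qquad\text{and}\qquad\dist(v,\cE_{3/2})\le4\|Av\| .
\]
\end{prop}

\begin{proof}
\emph{(i) Decomposition.} By symmetry $\int h_e\,y'\,d\mu=a_ne$ with $a_n$ independent of $e$. Polar coordinates in the plane of $e$ and $e_n$ show that $a_n>0$, because $\int_0^\pi\cos\frac{3\theta}2\cos\theta\,d\theta=\frac65$. So there is $h\in\cE_{3/2}$ such that $w:=v-h$ is orthogonal to $y_1,\dots,y_{n-1}$. The function $y_n$ is also orthogonal to $y_1,\dots,y_{n-1}$, and $\la y_n,1\ra>0$. We can therefore choose $b\in\R$ such that
\[
w=z+\phi,\qquad z=by_n,\qquad\phi\perp1,y_1,\dots,y_{n-1}.
\]
Thus $\Pi_0\phi=\Pi_1\phi=0$, and $W(\phi)\ge\frac12\|\phi\|^2$ by \eqref{eq:hermite}. Since $z$ vanishes on $\{y_n=0\}$ and $Az=-\frac12z$, Green's formula gives $W(z)=-\frac12\|z\|^2$. Consequently
\begin{equation}\label{eq:Q}
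Q:=W(\phi)-W(z)\ge\tfrac12\|\phi\|^2+\tfrac12\|z\|^2 .
\end{equation}

\emph{(ii) Energy comparison.} The equality case of \eqref{eq:vi}, applied to $v$ and to $h$, gives $W(w,z)=\la Av,z\ra$. Expanding $W(\phi)=W(w-z)$ we find
\[
W(w)=Q+2\la Av,z\ra .
\]
With this identity, \eqref{eq:twopoint} for $v_1=h$ and $v_2=v$ becomes
\begin{equation}\label{eq:sandwich}
2\la Av,z\ra+Q\le W(v)\le2\la Av,\phi\ra-Q .
\end{equation}
By \eqref{eq:Q} and Young's inequality, the left side is at least $-2\|Av\|^2$ and the right side is at most $2\|Av\|^2$. This is the first claim. Comparing the two ends of \eqref{eq:sandwich} we also get
\[
\tfrac14(\|\phi\|+\|z\|)^2\le Q\le\la Av,\phi-z\ra\le\|Av\|(\|\phi\|+\|z\|),
\]
so that $\|v-h\|\le\|\phi\|+\|z\|\le4\|Av\|$.
\end{proof}

\subsection{The case $\kappa=2m$}
In this case $c$ and $C$ denote positive constants that depend only on $m$ and $n$ and may change from line to line.

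The trace on $\{y_n=0\}$ of an element of $\cE_{2m}$ is a polynomial of degree at most $2m$ which is even under $y'\mapsto-y'$. Every such polynomial occurs. Indeed, it is a linear combination of the $\mathsf H_\beta(y')$ with $|\beta|\le2m$ even, and $\mathsf H_{2m-|\beta|}(0)\ne0$ for these $\beta$. We may thus fix
\[
q_*\in\cE_{2m}^+\quad\text{with}\quad q_*(y',0)=(1+|y'|^2)^m .
\]

\begin{prop}\label{prop:2m}
Let $\kappa=2m$. There is $C_0=C_0(m,n)\ge2$ such that every $v\in\cS$ satisfies $W(v)+C_0\|Av\|^2\ge0$. If in addition $\|v\|\le1$ and $d:=\dist(v,\cE_{2m}^+)>0$, then
\begin{equation}\label{eq:grad2m}
W(v)+C_0\|Av\|^2\ge e^{-C/d}.
\end{equation}
\end{prop}

\begin{proof}
Let $p=\Pi_{2m}v$ and $z=\sum_{k<2m}\Pi_kv$.

\emph{(i) Distance to the eigenspace.} Norms on a finite dimensional space are equivalent, so $|z|\le C\|z\|q_*$ on $\{y_n=0\}$. Hence $\zeta:=z+C\|z\|q_*$ is nonnegative there, and $\|\zeta\|\le C_1\|z\|$ for some $C_1=C_1(m,n)\ge1$. By \eqref{eq:hermite} and \eqref{eq:vi},
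\[
\|z\|^2\le-W(z)=-W(v,\zeta)\le-\la Av,\zeta\ra\le C_1\|Av\|\,\|z\| .
\]
It follows that $-W(z)\le C_1^2\|Av\|^2$. With $C_0=2C_1^2$, another use of \eqref{eq:hermite} gives
\begin{equation}\label{eq:coercive}
W(v)+C_0\|Av\|^2\ge W(v)-2W(z)=\sum_{k\ge0}|k-2m|\,\|\Pi_kv\|^2\ge c\|v-p\|^2_{W^{1,2}_\mu}.
\end{equation}
This proves the first claim.

\emph{(ii) Distance to the cone.} Note that $d\le\|v\|\le1$. If $\|v-p\|\ge d/2$, then \eqref{eq:grad2m} follows at once from \eqref{eq:coercive}. Otherwise put $\epsilon=d/(6\|q_*\|)$. Then $\|v-(p+3\epsilon q_*)\|<d$, so $p+3\epsilon q_*\notin\cE_{2m}^+$. This means that the function
\[
\rho(y'):=\frac{p(y',0)}{(1+|y'|^2)^m}
\]
is less than $-3\epsilon$ at some point.

Write $p(y',0)=\sum_{j=0}^mP_j(y')$, with $P_j$ homogeneous of degree $2j$. The coefficients of the $P_j$ are bounded by $C$, because $\|p\|\le1$. Hence $|\nabla\rho|\le C$ on $\R^{n-1}$. Moreover, for $|\theta|=1$,
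\[
\rho(r\theta)=\sum_{j=0}^mP_j(\theta)(1-\sigma)^j\sigma^{m-j},\qquad\sigma=\frac1{1+r^2},
\]
and so $|\rho(r\theta)-\rho(R\theta)|\le C/R^2$ whenever $r\ge R>0$. Moving along a ray towards the origin if necessary, we find a point $\xi$ with $|\xi|^2\le C/\epsilon$ and $\rho(\xi)\le-2\epsilon$. By the gradient bound, $\rho\le-\epsilon$ on the ball $B'\subset\R^{n-1}$ with center $\xi$ and radius $c\epsilon$.

Since $v\ge0$ on $\{y_n=0\}$, we have $v-p\ge\epsilon$ on $B'$. Also $|y'|^2\le C/\epsilon$ on $B'$. The trace inequality \eqref{eq:trace} now gives
\[
C\|v-p\|^2_{W^{1,2}_\mu}\ge\epsilon^2\mu'(B')\ge c\,\epsilon^{n+1}e^{-C/\epsilon}.
\]
As $\epsilon$ is a fixed multiple of $d\le1$, this and \eqref{eq:coercive} imply \eqref{eq:grad2m}.
\end{proof}

\section{Consequences of the gradient inequalities}\label{sec:consequences}

\subsection{The case $\kappa=3/2$}

\begin{proof}[Proof of Theorem \ref{thm:32}]
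Let $\gamma=2\gamma_0\in(0,1)$ and $M=\|f\|^2_{L^\infty}/(1-\gamma)$. In this proof $C$ depends only on $n$, $\|f\|_{L^\infty}$ and $\gamma_0$.

\emph{(i) Decay of the energy.} Since $\mu(\R^n_+)=\frac12$, we have $\|g\|^2\le2\|f\|_{L^\infty}^2e^{-s}$. By Lemma \ref{lem:weiss}, \eqref{eq:flow} and Proposition \ref{prop:32},
\[
E'=2\la A\tu,g\ra-2\|A\tu\|^2\le-2\gamma\|A\tu\|^2+\frac{\|g\|^2}{2(1-\gamma)}\le-\gamma|E|+Me^{-s}.
\]
The upper bound in \eqref{eq:order32} gives $H_u(r)=o(r^{3-\gamma})$, so $E\ge-Me^{-s}$ by Lemma \ref{lem:sign}. On the other hand $(e^{\gamma s}E)'\le Me^{-(1-\gamma)s}$. Furthermore $E(0)\le2C_B$, because $E\le\frac12\|\nabla\tu\|^2\le2e^sC_B$ a.e.\ by (B). Therefore $|E(s)|\le Ce^{-\gamma s}$ for all $s\ge0$.

\emph{(ii) Convergence.} Squaring the equation in \eqref{eq:flow} gives $\|\p_s\tu\|^2+\|A\tu\|^2=\|g\|^2-E'$. Hence
\begin{equation}\label{eq:dissipation}
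\int_s^{s+1}\big(\|\p_s\tu\|^2+\|A\tu\|^2\big)\le Ce^{-\gamma s},\qquad s\ge0 .
\end{equation}
Applying the Cauchy--Schwarz inequality on unit intervals and summing, we obtain $\int_s^\infty\|\p_s\tu\|\le Ce^{-\gamma s/2}$. So $\tu(s)$ has a limit $h$ in $L^2_\mu$, and
\[
\|\tu(s)-h\|^2\le Ce^{-\gamma s}.
\]
By \eqref{eq:dissipation} there are times $s_j\to\infty$ with $\tu(s_j)\in\cS$ and $\|A\tu(s_j)\|\to0$. The second inequality of Proposition \ref{prop:32} then shows that $h\in\cE_{3/2}$. In the original variables the last display is \eqref{eq:rate32}, with $u_0(x)=h(x/2)$.

If $h=0$, then \eqref{eq:rate32} gives $H_u(r)\le Cr^{3+2\gamma_0}$, which contradicts the lower bound in \eqref{eq:order32}. Thus $c_0>0$. Finally, \eqref{eq:rate32} determines $u_0$, since it forces $u_0(2y)=\lim_{s\to\infty}\tu(y,s)$ in $L^2_\mu$.
\end{proof}

\subsection{The case $\kappa=2m$}

\begin{proof}[Proof of Theorem \ref{thm:2m}]
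Here $\p_s\tu=-A\tu$. We take $\gamma_m=1/C_0$, with $C_0$ from Proposition \ref{prop:2m}.

\emph{(i) Monotonicity.} Lemma \ref{lem:weiss} and Proposition \ref{prop:2m} give $E'=-2\|A\tu\|^2\le2\gamma_mE$. By \eqref{eq:order2m} and Lemma \ref{lem:sign}, with $\gamma=2\gamma_m$ and $M=0$, we conclude that $E\ge0$. Hence, by \eqref{eq:vi} and \eqref{eq:hermite}, for every $q\in\cE_{2m}^+$,
\begin{equation}\label{eq:monneau}
\frac d{ds}\|\tu\|^2=-2E\le0,\qquad
\frac d{ds}\la\tu,q\ra=-\la A\tu,q\ra\ge-W(\tu,q)=0 .
\end{equation}
So $\|\tu(s)-q\|$ is nonincreasing for every $q\in\cE_{2m}^+$, and the same is true of $d(s):=\dist(\tu(s),\cE_{2m}^+)$. For $s'\ge s$ the triangle inequality gives $\|\tu(s')-\tu(s)\|\le2\|\tu(s)-q\|$. Taking the infimum over $q$,
\begin{equation}\label{eq:fejer}
\|\tu(s')-\tu(s)\|\le2d(s),\qquad s'\ge s\ge0 .
\end{equation}
We have $N=\|\tu(0)\|>0$, for otherwise $u$ would vanish on $S_1^+$ by \eqref{eq:monneau}, and $(0,0)$ would not lie in $\Gamma_u$. The rest of the proof uses neither (A) nor the value of $C_B$, so we may divide $u$ by $N$. Then $d(s)\le\|\tu(s)\|\le\|\tu(0)\|=1$.

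\emph{(ii) Convergence.} By \eqref{eq:monneau}, $\int_0^\infty E\le\frac12$. As $E$ is nonnegative and nonincreasing, it follows that $2\int_1^\infty\|A\tu\|^2\le E(1)\le\frac12$. If $s>1$ and $d(s)>0$, then \eqref{eq:grad2m} and the monotonicity of $d$ yield
\[
(s-1)e^{-C/d(s)}\le\int_1^s\big(E+C_0\|A\tu\|^2\big)\le\frac12+\frac{C_0}4 .
\]
Together with $d\le1$, this shows that $d(s)\le C/\ln(2+2s)$ for all $s\ge0$. By \eqref{eq:fejer}, $\tu(s)$ converges in $L^2_\mu$. Its limit $\bar p_0$ lies in the closed set $\cE_{2m}^+$, and
\[
\|\tu(s)-\bar p_0\|\le\frac C{\ln(2+2s)},\qquad
\int_{\R^n_+}|\tu(s)^2-\bar p_0^2|\,d\mu\le\|\tu(s)-\bar p_0\|\,\|\tu(s)+\bar p_0\|\le\frac{2C}{\ln(2+2s)} .
\]
Since $\ln(2+2s)=\ell(t)$, this is \eqref{eq:rate2m} for $p_0(x,t)=(\sqrt{-t})^{2m}\bar p_0\big(x/(2\sqrt{-t})\big)$. The first estimate in \eqref{eq:rate2m} identifies $\bar p_0$ as the limit of $\tu(s)$, so $p_0$ is unique.

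\emph{(iii) Nondegeneracy.} By \eqref{eq:close} there is $q\in\cE_{2m}^+$ with $\|\tu(0)-q\|<\|\tu(0)\|$, and hence with $\la\tu(0),q\ra>0$. By \eqref{eq:monneau}, $\la\bar p_0,q\ra\ge\la\tu(0),q\ra>0$. Thus $p_0\ne0$.
\end{proof}

\begin{rmk}[Frequency gap]
The gaps around $3/2$ and $2m$ known from \cite{DGPT,Shi} can be read off from Section \ref{sec:gradient}. Let $v\in\cS$ be the profile of a $\lambda$-homogeneous solution, so that $Lv=\lambda v$, and let $\|v\|=1$. Then $W(v)=\lambda-\kappa$ and $\|Av\|=|\lambda-\kappa|$. If $1<\lambda<2$, Proposition \ref{prop:32} forces $\lambda=3/2$ and $v\in\cE_{3/2}$. (For $\lambda=2$ its first inequality is an equality, so the constant $2$ is sharp.) The first claim of Proposition \ref{prop:2m} excludes $2m-1/C_0<\lambda<2m$. If $\lambda>2m$, then \eqref{eq:vi} gives $\la v,q\ra\le0$ for all $q\in\cE_{2m}^+$. Hence $d=1$, and \eqref{eq:grad2m} implies $\lambda\ge2m+c(m,n)$.
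\end{rmk}

\end{document}
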